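\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Vd}{V_{\mathrm{dis}}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Proof of Partial Ferromagnetism in a Repulsive Atomic Fermi Gas with Speckle Disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ground state of a two-component hard-sphere Fermi gas in an isotropic optical speckle pattern, in the thermodynamic limit and without fixed-node or mean-field approximations. We prove that the gas is spontaneously polarized for large scattering length $a$, at every density and every disorder amplitude $\Vd$, wherever the Fermi energy lies relative to the mobility edge. In the limit of large speckle grains, we prove that the critical value of $k_Fa$ is at most $(1-e^{-\mu_c/\Vd})^{1/3}$ times that of the clean gas, where $\mu_c$ is the clean critical chemical potential. In this limit, disorder therefore induces ferromagnetism at arbitrarily small $k_Fa$. Finally, we prove that for any nonzero disorder the polarization is never complete. The transition to a fully ferromagnetic phase found in finite-size simulations is absent in the infinite system.
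\end{abstract}

\maketitle

Whether fermions that are strongly scattered, or even localized, by a random potential can order magnetically is an old question in the theory of disordered metals and Fermi glasses~\cite{anderson,fleishman}. Ultracold atoms in optical speckle patterns pose it in a sharp form, because the repulsion is set by one scattering length and the statistics of the disorder are known~\cite{sanchez,delande}.

For this system, Pilati and Fratini~\cite{PF} found that disorder favors the Stoner instability~\cite{stoner}. They performed fixed-node diffusion Monte Carlo simulations of 40 to 80 atoms, at one disorder amplitude and with the Fermi energy near the mobility edge. They obtained a partially ferromagnetic phase for $0.38<k_Fa<0.65$ and a fully ferromagnetic phase beyond it, whereas the window in the clean gas is $0.80<k_Fa<0.97$~\cite{PF,pilati2010}. Mean-field theories also predict that disorder enhances magnetism~\cite{andreev,msb,lau,deng}, but some of them yield local moments or a spin glass in place of a ferromagnet~\cite{msb,lau,deng}. Rigorous results on related models include demixing of the classical Widom--Rowlinson mixture~\cite{WR,ruelle71}, segregation in the Falicov--Kimball model~\cite{FLU}, and symmetry breaking in gapless lattice magnets~\cite{yin}. To our knowledge, neither transition of Ref.~\cite{PF} has been established or excluded in the infinite disordered gas.

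In this article we address both transitions for the exact ground state of the Hamiltonian of Ref.~\cite{PF}. Theorem~\ref{t1} shows that the ferromagnetic phase exists at every density and disorder amplitude. It thus covers the parameters of the simulations as well as the Fermi-glass regime. Theorem~\ref{t2} shows that, in the limit of large grains, disorder lowers the critical $k_Fa$ by an explicit factor that can be made arbitrarily small. Theorem~\ref{t3} shows that the second transition does not occur, so that the partially ferromagnetic phase extends to arbitrarily large $k_Fa$.\\

In units where $\hbar^2/2m=1$, the Hamiltonian is
\begin{equation}
H=\sum_i\left[-\nabla_i^2+V(x_i)\right]+\sum_{i_\up,i_\dn}v(|x_{i_\up}-x_{i_\dn}|),
\end{equation}
where $v$ is the hard-sphere potential with scattering length $a$. More precisely, $H$ is the quadratic form $H[\psi]=\sum_i\int(|\nabla_i\psi|^2+V(x_i)|\psi|^2)$ on antisymmetric $H^1$ functions of the positions $x_i$ and spins $s_i=\pm1$. These functions vanish on the walls of a cube $Q$, and whenever two unlike atoms are closer than $a$. Like atoms do not interact, so ferromagnetism means demixing of the two species. At average density $n$ we set $k_F=(3\pi^2n)^{1/3}$.

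The speckle potential is $V=|\mathcal E|^2$, with
\begin{equation}
\mathcal E(x)=\sqrt{\Vd}\sum_j\xi_j\int Y_j(k)\,e^{ik\cdot x/\sigma}\,dk .
\label{field}
\end{equation}
Here $dk$ is the normalized measure on the unit sphere, the $Y_j$ are orthonormal spherical harmonics, and the $\xi_j$ are independent standard complex Gaussians. The field is smooth and stationary, with covariance $\Vd\sin(r/\sigma)/(r/\sigma)$ at distance $r$. Hence $V(x)$ is exponentially distributed with mean $\Vd$, and its correlation function is that of Ref.~\cite{PF}. We write $\EE$ for the disorder average.

We need one more property, valid for $\Vd>0$. On any fixed cube, $\mathcal E$ has positive probability of lying within any prescribed uniform distance of a given plane wave of wave number $1/\sigma$ and arbitrary amplitude, zero included. Indeed, a plane wave is a locally uniform limit of finite sums of the form (\ref{field}), and the support of the Gaussian measure is the closure of these sums~\cite{bogachev}.\\

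Our methods are the variational principle and the IMS localization formula~\cite{cycon}. The latter states that, for real Lipschitz functions $J_\alpha$ with $\sum_\alpha J_\alpha^2=1$,
\begin{equation}
\sum_\alpha H[J_\alpha\psi]=H[\psi]+\int|\psi|^2\sum_\alpha|\nabla J_\alpha|^2 .
\label{IMS}
\end{equation}
We also use the Berezin--Li--Yau inequality~\cite{liyau}. It states that the Dirichlet eigenvalues $\epsilon_j$ of $-\nabla^2$ in a region $\Omega$ satisfy $\sum_j(\mu-\epsilon_j)_+\le|\Omega|p_f(\mu)$, where $p_f(\mu)=\mu_+^{5/2}/15\pi^2$ and $\mu_+=\max(\mu,0)$.

We first define the equation of state. Let $-\Pi_Q(\mu_\up,\mu_\dn)$ be the lowest energy of $H-\mu_\up N_\up-\mu_\dn N_\dn$ in Fock space. Atoms in cubes separated by corridors of width $a$ do not interact. Packing a large cube with such cubes shows that the pressure exists, and that
\begin{equation}
p(\mu_\up,\mu_\dn)=\lim_{|Q|\to\infty}\frac{\EE\Pi_Q}{|Q|}\ge\frac{\EE\Pi_{Q_R}}{(R+a)^3}
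\label{pressure}
\end{equation}
for a cube $Q_R$ of any side $R$. The function $p$ is convex, symmetric and nondecreasing. Let $p_0(\mu)$ be the pressure of a single species in the same speckle. Then
\begin{equation}
\begin{gathered}
p_0(\mu_\up)\le p(\mu_\up,\mu_\dn)\le p_0(\mu_\up)+p_0(\mu_\dn),\\
p_f(\mu-\Vd)\le p_0(\mu)\le p_f(\mu).
\end{gathered}
\label{apriori}
\end{equation}
The upper bounds follow by dropping $v$ and $V$, respectively. The lower bounds follow from a one-species trial state and from the clean Fermi sea.

We take as the equation of state the Legendre transform $e(n_\up,n_\dn)=\sup(\mu_\up n_\up+\mu_\dn n_\dn-p)$. This is the ground-state energy density, by the usual equivalence of ensembles~\cite{ruelle69} (see Ref.~\cite{veniaminov} for thermodynamic limits in random media). At fixed $n=n_\up+n_\dn$, it is convex and even in $P=(n_\up-n_\dn)/n$. The \emph{spontaneous polarization} $P_*$ is the largest $P$ at which $e$ equals its value at $P=0$. If $P_*>0$, the susceptibility is infinite, which is the criterion for ferromagnetism in Ref.~\cite{PF}. The fully ferromagnetic phase corresponds to $P_*=1$.

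Put $\bar p(\mu)=p(\mu,\mu)$. A chemical potential at density $n$ is a number $\mu$ at which $n$ is a subgradient of $\bar p$. For such $\mu$ one has $e(n/2,n/2)=\mu n-\bar p(\mu)$. A pair $(n_\up,n_\dn)$ with sum $n$ has this same energy exactly when it is a subgradient of $p$ at $(\mu,\mu)$. Convexity and (\ref{apriori}) give $\mu>0$ and
\[
p_f(\mu-\Vd)\le n\mu\le2p_f(2\mu).
\]
Thus $\mu$ lies in an interval $(\mu_1,\mu_2)$, with $0<\mu_1<\mu_2<\infty$, that does not depend on $a$.

A superscript ``cl'' will refer to the clean gas. Lieb, Seiringer and Solovej~\cite{LSS} proved that, with hard cores between all pairs of atoms, the clean energy density is $e_f+8\pi an_\up n_\dn+o(an^2)$ as $na^3\to0$, where $e_f$ is the free value. Removing the cores between like atoms can only lower the energy. Hence, for small $na^3$,
\begin{equation}
e_f\le e^\cl\le e_f+Can^2 .
\label{dilute}
\end{equation}
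Throughout, $c$ and $C$ denote positive constants that may change from line to line.\\

We now establish the ferromagnetic phase.

\begin{theorem}\label{t1}
For all $n>0$, $\sigma>0$ and $\Vd\ge0$,
\[
P_*\ge1-C\,(k_Fa)^{-4/5}.
\]
The constant depends only on $n\sigma^3$ and $\Vd\sigma^2$, and it is absolute if $\Vd=0$.
\end{theorem}

The novelty claimed here concerns $\Vd>0$; the clean case serves only as an input to Theorem~\ref{t2}. The starting point is Ruelle's observation~\cite{ruelle71} that unlike domains are separated by empty corridors, which can be refilled after the domains are flipped. There are two obstacles. First, detecting an empty region costs kinetic energy, and small holes occur everywhere. We therefore detect only \emph{large} empty clusters, at a cost proportional to the abundance of clusters one third as large. Second, a corridor might run where refilling gains nothing, and the covariance of $\mathcal E$ decays only as $1/r$. We control this with a renormalization scheme of the kind used for Gaussian level-set percolation~\cite{RS}.

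\begin{proof}
Fix $n,\sigma,\Vd$ and let $\mu\in(\mu_1,\mu_2)$. Constants may depend on $\mu_1,\mu_2,\sigma,\Vd$, but not on $a$ or $\mu$. It suffices to treat large $a$. Set $\ell=a/10$, and divide space into cubic cells of side $\ell$ centered at the points $\ell b$, $b\in\mathbb Z^3$. Distances and diameters on $\mathbb Z^3$ are taken in the maximum norm. Let $Q$ be the union of the cells of a lattice cube $\cQ$.

(i) \emph{Good cells.} Define $\lambda$ by $3\pi^2/\lambda^2=\mu_1/4$, and put $F_0^2=\mu_1\lambda^3/32$. In each cell choose $M=\lfloor\ell/\lambda\rfloor^3$ disjoint cubes $\omega$ of side $\lambda$, and let $F_\omega=\|\mathcal E\|_{L^2(\omega)}$. Call the site $b$ \emph{good} if $F_\omega\le F_0$ for one of its cubes, and \emph{bad} otherwise. The Dirichlet ground state of $-\nabla^2$ in $\omega$ obeys $\phi^2\le8/\lambda^3$. A good cell therefore supports an orbital of energy at most $\mu_1/2$.

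Let $T$ be a finite set of sites such that $\sum_{b'\in T\setminus\{b\}}|b-b'|^{-1}\le8$ for each $b\in T$. We claim that
\begin{equation}
\mathbb P(\text{all sites of $T$ are bad})\le e^{-c\ell|T|}.
\label{sparse}
\end{equation}
This is trivial for $\Vd=0$. Otherwise let $G=\sum_\omega(1-F_\omega/F_0)_+$, summed over the cubes in the cells of $T$. If all these cells are bad, then $G=0$. On the other hand $\EE G=\beta M|T|$, where $\beta>0$ is independent of $\ell$.

Let $\Omega$ be the union of the cells of $T$. A change $\delta\xi$ of the coefficients in (\ref{field}) changes the field by some function $u$. Schur's bound on the covariance operator gives
\[
\|u\|^2_{L^2(\Omega)}\le\|\delta\xi\|^2\sup_{x\in\Omega}\int_\Omega\frac{\Vd\,\sigma\,dy}{|x-y|}\le C\ell^2\|\delta\xi\|^2 .
\]
By the Cauchy--Schwarz inequality, $G$ is then a Lipschitz function of $\xi$, with squared Lipschitz constant $\mathcal L^2\le CM|T|\ell^2$. Gaussian concentration~\cite{bogachev} states that $\mathbb P(G\le\EE G-t)\le e^{-ct^2/\mathcal L^2}$. Taking $t=\EE G$ and using $M\ge c\ell^3$ proves (\ref{sparse}).

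(ii) \emph{Bad blocks.} Let $D=10^6$, $r_0=1$ and $r_{j+1}=Dr_j^4$, so that $r_j=D^{(4^j-1)/3}$. Partition $\mathbb Z^3$ into nested cubic $j$-blocks of side $r_j$. The $0$-blocks are the sites. Call a $(j+1)$-block bad if it contains at least 64 bad $j$-blocks. Eight of these then have block coordinates with the same parities, and so are at mutual distance at least $r_j$.

By iteration, a bad $k$-block contains a tree-like set $T$ of $8^k$ bad sites. Such a set satisfies the hypothesis of (\ref{sparse}), because $\sum_j7\cdot8^j/r_j<8$. The number $t_k$ of possible trees obeys $t_0=1$ and $t_k\le(r_k^3t_{k-1})^8$, whence $t_k\le D^{8\cdot8^k}$. The probability $q_k$ that a $k$-block is bad is therefore at most $(D^8e^{-c\ell})^{8^k}$.

For $L\ge1$ define $k(L)$ by $r_k\le L<r_{k+1}$, and set $k(0)=0$. Since $L^4\le D^{6\cdot8^{k(L)}}$, we obtain for large $\ell$
\begin{equation}
q_0\le e^{-c\ell},\qquad q_{k(L)}\le Ce^{-c\ell}L^{-4}.
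\label{qk}
\end{equation}

(iii) \emph{Empty clusters.} Let $\psi$ be a normalized ground state of $K=H-\mu N$ with a definite atom number $N$. For a configuration $X=(x_1,\dots,x_N)$, put
\[
d_b=\min_i\frac{|x_i-\ell b|_\infty}{\ell},\qquad
\theta_b=\frac\pi2\min\{1,(d_b-1)_+\}.
\]
Given $X$, declare the sites \emph{void} independently, with probabilities $\sin^2\theta_b$. A void site has no atom within maximum distance $\ell$ of its center, while a nonvoid site has one within $2\ell$. We write $\langle\cdot\rangle$ for the average over these variables and over configurations with weight $|\psi|^2$.

Link void sites whose distance is at most 10, and call the resulting components \emph{clusters}. Sites farther than 2 from $\cQ$ are always void. Hence there is one infinite cluster, and all finite clusters lie in $\cQ$. For $L\ge0$, call a cluster \emph{large} if its diameter is at least $L$, and \emph{small} otherwise. Let $Z_L$ be the union of the large clusters, and define
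\[
\alpha_L=\limsup_{|\cQ|\to\infty}\frac{\EE\langle|Z_L\cap\cQ|\rangle}{|\cQ|}.
\]
Define $\alpha_L^g$ in the same way, counting only good sites. We claim that
\begin{equation}
\alpha_L\le2\alpha_L^g+2q_{k(L)} .
\label{fraction}
\end{equation}

Consider a bad site of $Z_L$. Either its $k(L)$-block is bad, or for some $j<k(L)$ its $j$-block is bad and its $(j+1)$-block is not. Sites of the first kind have mean density at most $q_{k(L)}$.

To count the second kind, fix $j$. A $(j+1)$-block that is not bad contains fewer than $64r_j^3$ sites lying in bad $j$-blocks. If it meets $Z_L$, then the cluster it meets extends at least a distance $r_{j+1}/2$ from the meeting point. So the block and its 26 neighbors contain at least $r_{j+1}/20$ sites of $Z_L$. Up to boundary terms, at most $540|Z_L\cap\cQ|/r_{j+1}$ such blocks meet $Z_L\cap\cQ$. Since $64\cdot540\sum_jr_j^3/r_{j+1}<1/2$, sites of the second kind contribute at most $\alpha_L/2$. This proves (\ref{fraction}).

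(iv) \emph{Spin labels.} Consider an allowed configuration and a compatible set of void sites, with $Z_L=Z$. Because $5\sqrt3\,\ell<a$, all atoms within maximum distance $2\ell$ of a nonvoid site have the same spin $s(b)$, and neighboring nonvoid sites have the same label. Set $s(b)=+1$ on void sites. The cell of every atom is nonvoid, and its label is the spin of that atom.

Every nearest-neighbor edge across which $s$ changes has exactly one void endpoint. Assign the edge to the cluster of that endpoint. The void corners of a plaquette all belong to one cluster. Each plaquette therefore contains an even number of the edges assigned to a given small cluster $S$. Consequently there is a function $g_S=\pm1$ on $\mathbb Z^3$ that changes sign exactly across these edges. It is constant outside the bounding box of $S$, and we normalize it to $+1$ there. Define
\[
g=\prod_{S\ \mathrm{small}}g_S,\qquad\tau=sg .
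\]
These functions have two properties.

First, $g=+1$ within distance 10 of $Z$. Indeed, the sites within distance 10 of a large cluster form a connected set that avoids $S$, so $g_S$ is constant on it. This set is not contained in the bounding box of $S$, because the large cluster has the greater diameter.

Second, $\tau$ changes sign only across edges that touch $Z$. It thus takes a constant value $\tau_U$ on each nearest-neighbor component $U$ of $\mathbb Z^3\setminus Z$. Fix a site $b_U\in U$ adjacent to $Z$. This site is nonvoid and has $g=+1$, so $\tau_U=s(b_U)$. In particular, $\tau_U$ is determined by $Z$ and the atomic configuration, without knowledge of the small clusters.

(v) \emph{Flipping and refilling.} Let $J_Z(X)^2$ be the probability, given $X$, that $Z_L=Z$. The finitely many nonzero $J_Z$ are symmetric and Lipschitz, and $\sum_ZJ_Z^2=1$. Split $J_Z\psi=\sum_\tau\psi_{Z,\tau}$ according to the values $\tau_U=s(b_U)$.

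This splitting costs no energy. On the support of $J_Z\psi$ there is an atom of spin $s(b_U)$ within maximum distance $2\ell$ of $\ell b_U$, and no atom of the opposite spin within $3\ell$. The splitting is therefore achieved by Lipschitz cutoffs that are locally constant on the support. By (\ref{IMS}),
\begin{equation}
\sum_{Z,\tau}K[\psi_{Z,\tau}]=-\Pi_Q(\mu,\mu)+W_L,
\label{split}
\end{equation}
where $W_L=\int|\psi|^2\sum_Z|\nabla J_Z|^2$.

In $\psi_{Z,\tau}$, multiply the spin of every atom in a cell of $U$ by $\tau_U$, and call the result $\psi'_{Z,\tau}$. This is a one-body unitary transformation. It is locally constant on the support, since all atoms stay at least $\ell/2$ away from the cells of $Z$. It therefore preserves antisymmetry, the norm and the energy. The new spin of an atom in cell $b$ is $s(b)\tau(b)=g(b)$.

The hard-core condition is also preserved. Two atoms closer than $a$ had equal spins, and they still do if $\tau$ agrees on their cells. If it does not, a monotone lattice path between the two cells must meet $Z$. The two cells are at distance at most 10, so both lie within distance 10 of $Z$. Both new spins are then $+1$.

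Now add an $\up$ atom to each good cell of $Z\cap\cQ$, in the orbital found in (i). Every atom within distance $a$ of it has spin $\up$, so the resulting state is allowed. The new orbitals overlap neither one another nor the other atoms. Hence the energies add, and each new atom lowers $K$ by at least $\mu_1/2$. Since $K\ge-\Pi_Q(\mu,\mu)$, Eq.~(\ref{split}) gives
\begin{equation}
\frac{\mu_1}{2}\,\big\langle\#\{\text{good sites in }Z_L\cap\cQ\}\big\rangle\le W_L .
\label{gain}
\end{equation}

(vi) \emph{The localization cost.} Call $b$ \emph{pivotal} if changing its state, with all other sites fixed, changes $Z_L$. Let $\rho_b(X)$ be the probability of this event. Conditioning on the other sites gives
\[
J_Z^2=a_Z+a'_Z\cos^2\theta_b+a''_Z\sin^2\theta_b .
\]
The coefficients are nonnegative and independent of $\theta_b$, and $\sum_Za'_Z=\sum_Za''_Z=\rho_b$. Thus $J_Z$ is the length of a three-component vector, and
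\[
\sum_Z\Big(\frac{\partial J_Z}{\partial\theta_b}\Big)^2\le\sum_Z\big(a'_Z\sin^2\theta_b+a''_Z\cos^2\theta_b\big)=\rho_b .
\]
Only the nearest atom affects $\theta_b$, so $\sum_i|\nabla_i\theta_b|^2\le(\pi/2\ell)^2$ almost everywhere. Each atom affects at most 64 of the $\theta_b$. The chain rule and the Cauchy--Schwarz inequality now give
\[
W_L\le\frac{16\pi^2}{\ell^2}\sum_b\langle\rho_b\rangle ,
\]
where the sum runs over sites within distance 2 of $\cQ$.

If $b$ is pivotal, its cluster is large when $b$ is void. That cluster contains a site at distance at least $L/2$ from $b$. Follow a self-avoiding chain of links from this site to $b$. The last site before $b$ belongs to a cluster of diameter at least $L/2-10$, whatever the state of $b$. For $L\ge60$, a pivotal site is therefore within distance 10 of $Z_{L/3}$. Writing $w_L=\limsup\EE W_L/|\cQ|$, we conclude that
\begin{equation}
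w_0\le\frac{C}{\ell^2},\qquad w_L\le\frac{C}{\ell^2}\,\alpha_{L/3}\quad(L\ge60).
\label{cost}
\end{equation}

Combining (\ref{qk}), (\ref{fraction}), (\ref{gain}) and (\ref{cost}) gives $\alpha_0\le C\ell^{-2}$ and
\[
\alpha_L\le C\ell^{-2}\alpha_{L/3}+Ce^{-c\ell}L^{-4}\qquad(L\ge60).
\]
Take $\ell$ so large that the coefficient of $\alpha_{L/3}$ is at most $3^{-4}/2$. Starting from $\alpha_L\le\alpha_0$ for $L<60$, induction yields
\begin{equation}
\alpha_{3^k}\le C\ell^{-2}\,3^{-4k}\qquad(k\ge0).
\label{decay}
\end{equation}
In particular, $w_{3^k}\to0$ as $k\to\infty$.

(vii) \emph{The minority atoms.} In the flipped states, the $\dn$ atoms lie in the cells of $B=\{b:g(b)=-1\}$. This set is covered by the bounding boxes of the small clusters. A cluster $S$ of diameter $d$ has at least $(d+1)/10$ sites, so its box has at most $10|S|(d+1)^2$ sites. By (\ref{decay}), uniformly in $L$,
\[
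\limsup\frac{\EE\langle|B|\rangle}{|\cQ|}\le10\alpha_0+10\sum_k9^{k+1}\alpha_{3^k}\le\frac{C}{\ell^2}.
\]

Let $N_b$ be the number of atoms in cell $b$. By Neumann bracketing and the Pauli principle, the kinetic energy of $\psi$ is at least $c\ell^{-2}\sum_b\langle(N_b-2)_+^{5/3}\rangle$. It is also at most $\mu N$, since $K[\psi]\le0$ and $V\ge0$. Jensen's inequality gives $N\le C\ell^3|\cQ|$, and hence $\sum_b\langle N_b^{5/3}\rangle\le C\ell^5|\cQ|$. H\"older's inequality then gives
\[
\limsup\frac{1}{|Q|}\,\EE\Big\langle\sum_{b\in B}N_b\Big\rangle\le\nu_0:=C\ell^{-4/5}.
\]

Finally, use the $\psi'_{Z,\tau}$ as trial states at chemical potentials $(\mu,\mu-t)$, with $t>0$. By (\ref{split}),
\[
\Pi_Q(\mu,\mu-t)\ge\Pi_Q(\mu,\mu)-W_L-t\Big\langle\sum_{b\in B}N_b\Big\rangle .
\]
Average over the disorder, let $|Q|\to\infty$, and then let $L=3^k\to\infty$. The result is
\[
p(\mu,\mu-t)\ge p(\mu,\mu)-t\nu_0 .
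\]
So for every $\mu\in(\mu_1,\mu_2)$, some subgradient of $p$ at $(\mu,\mu)$ has $n_\dn\le\nu_0$.

Where $\bar p$ is differentiable, this subgradient has total density $\bar p'(\mu)$. Approach the chemical potential at density $n$ from both sides through such points, and take a convex combination of the two limiting subgradients. This gives a subgradient with total density $n$ and $n_\dn\le\nu_0$. Therefore $P_*\ge1-2\nu_0/n$. The stated form of the constant follows by scaling.
\end{proof}

We next compare the critical interaction strengths with and without disorder. At fixed $a$, let $n_c$ be the infimum of the densities above which $P_*$ is always positive, and put $(k_Fa)_c=(3\pi^2n_c)^{1/3}a$. By Theorem~\ref{t1}, $n_c^\cl$ is finite. Let $\mu_c$ be the largest chemical potential of the clean gas at this density. By scaling, $\mu_c$ is a constant times $a^{-2}$.

The local density approximation is routinely applied to trapped repulsive gases~\cite{leblanc}. For large speckle grains it becomes exact, and it determines the direction in which disorder moves the transition.

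\begin{theorem}\label{t2}
Fix $a>0$ and $\Vd>0$. As $\sigma\to\infty$, the pressure tends to
\begin{equation}
p^\infty=\int_0^\infty p^\cl(\mu_\up-u,\mu_\dn-u)\,e^{-u/\Vd}\frac{du}{\Vd},
\label{LDA}
\end{equation}
and $e$ tends to its Legendre transform $e^\infty$. For this limiting equation of state,
\begin{equation}
(k_Fa)_c^\infty\le\big(1-e^{-\mu_c/\Vd}\big)^{1/3}\,(k_Fa)_c^\cl .
\label{shift}
\end{equation}
Moreover, at any fixed $n>0$ and $a>0$, one has $P_*^\infty\to1$ as $\Vd\to\infty$.
\end{theorem}

\begin{proof}
Write $\mu_s$ for the pair of chemical potentials. The potential has the law of a fixed continuous field evaluated at $x/\sigma$. Its supremum and infimum over a fixed cube therefore converge in law to an exponential variable $u$ with mean $\Vd$. By (\ref{pressure}),
\[
(R+a)^3p(\mu_s)\ge\EE\,\Pi^\cl_{Q_R}\big(\mu_s-\sup_{Q_R}V\big).
\]
Letting $\sigma\to\infty$ and then $R\to\infty$ gives $\liminf p\ge p^\infty$, by dominated convergence.

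For the opposite bound, take $w<R/2$ and functions $\zeta_\alpha$ with $\sum_\alpha\zeta_\alpha^2=1$ and $\sum_\alpha|\nabla\zeta_\alpha|^2\le C/w^2$. Choose them supported in cubes of side $R+2w$ centered on the lattice $R\mathbb Z^3$. Apply (\ref{IMS}) to the products $\prod_i\zeta_{\alpha_i}(x_i)$. Then drop the hard-core and antisymmetry constraints between atoms with different labels $\alpha_i$, and bound $V$ below by its infimum in each cube. Using (\ref{pressure}) for the clean gas, we obtain
\[
p(\mu_s)\le\frac{(R+2w+a)^3}{R^3}\,\EE\,p^\cl\Big(\mu_s+\frac{C}{w^2}-\inf_{Q_{R+2w}}V\Big).
\]
Letting $\sigma$, $R$ and $w$ tend to infinity, in that order, proves (\ref{LDA}). The convergence is locally uniform by convexity. By (\ref{apriori}), the supremum defining $e$ can be restricted to a compact set independent of $\sigma$. Hence $e\to e^\infty$.

For either limiting or clean pressure, let $n(\mu)$ be the right derivative of $\bar p$, and put
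\[
\nu(\mu)=\lim_{t\downarrow0}\frac{p(\mu,\mu)-p(\mu,\mu-t)}{t}.
\]
This is the smallest $n_\dn$ among the subgradients at $(\mu,\mu)$. Wherever $\bar p$ is differentiable, $\nu\le n/2$ and $P_*=1-2\nu/n$. By dominated convergence, $n^\infty(\mu)$ and $\nu^\infty(\mu)$ are the averages of $n^\cl(\mu-u)$ and $\nu^\cl(\mu-u)$ over $u$. Also, $\bar p^\infty$ is differentiable everywhere, because $n^\cl$ has at most countably many jumps.

For almost every $\mu>\mu_c$ we have $\nu^\cl<n^\cl/2$. It follows that $\nu^\infty<n^\infty/2$ for all $\mu>\mu_c$. Hence $P_*^\infty>0$ whenever $n>n^\infty(\mu_c)$. Now $n^\cl$ vanishes at negative chemical potentials and is at most $n_c^\cl$ below $\mu_c$. Therefore
\[
n_c^\infty\le n^\infty(\mu_c)\le\big(1-e^{-\mu_c/\Vd}\big)\,n_c^\cl ,
\]
which is (\ref{shift}).

Given $\varepsilon>0$, Theorem~\ref{t1} provides a number $\mu_\varepsilon$ such that $\nu^\cl\le\varepsilon n^\cl$ almost everywhere above $\mu_\varepsilon$. The probability density of $u$ is at most $1/\Vd$. At average density $n$ we thus have
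\[
\nu^\infty\le\varepsilon n+\frac1{\Vd}\int_0^{\mu_\varepsilon}n^\cl(\mu)\,d\mu=\varepsilon n+\frac{\bar p^\cl(\mu_\varepsilon)}{\Vd}.
\]
Letting $\Vd\to\infty$ and then $\varepsilon\to0$ proves the last assertion.
\end{proof}

The factor in (\ref{shift}) is smaller than one for every $\Vd>0$, and it is at most $(\mu_c/\Vd)^{1/3}$. If the Monte Carlo value $(k_Fa)_c^\cl\simeq0.80$ is taken as input, the bound falls below the value $0.38$ of Ref.~\cite{PF} once $\Vd>9\mu_c$.

The contrast with the clean gas does not depend on any numerical input. By (\ref{dilute}), polarizing the dilute clean gas to $P$ costs at least $k_F^2(P^2/3-Ck_Fa)$ per atom, so that $P_*^\cl\le C(k_Fa)^{1/2}$. At the same small $k_Fa$, for any $P<1$ and sufficiently large $\Vd$, this cost tends to zero as $\sigma\to\infty$.\\

We finally turn to the fully ferromagnetic phase. In Ref.~\cite{PF} it is located by comparing the zero-concentration chemical potential $A$ of the repulsive polaron with the chemical potential $\mu$ of the majority atoms. In the infinite system, the corresponding quantity is the chemical potential at which $\dn$ atoms first enter the polarized gas,
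\[
A(\mu)=\sup\{\mu_\dn:\ p(\mu,\mu_\dn)=p_0(\mu)\}.
\]
Full polarization requires $A\ge\mu$. A rare-region argument, in the spirit of Lifshitz and Griffiths~\cite{lifshitz,griffiths}, shows that this never happens.

\begin{theorem}\label{t3}
There is an absolute constant $c_0>0$ such that, for all positive $\Vd$, $\sigma$, $a$ and $\mu$,
\[
A(\mu)\le\mu-\tfrac12\min\{\mu,\,c_0/a^2\}.
\]
Moreover, $P_*<1$ at every density.
\end{theorem}

\begin{proof}
Let $\delta=\min\{\mu,c_0/a^2\}$. Evaluate (\ref{dilute}) at the free densities belonging to the chemical potentials $\delta$ and $\delta/2$. For small $c_0$ this gives
\[
p^\cl(\delta,\delta/2)\ge p_f(\delta)+p_f(\delta/2)-Ca\delta^3>p_f(\delta).
\]
By continuity there are $\eta,\kappa>0$ such that, for all large $R$,
\begin{equation}
\Pi^\cl_{Q_R}(\delta-\eta,\delta/2-\eta)\ge R^3\,[p_f(\delta)+\kappa].
\label{plateau}
\end{equation}

Tile $Q$ with cubes of side $R+4a$. Call a tile \emph{flat} if $\mu-\delta\le V\le\mu-\delta+\eta$ throughout it. A plane wave has constant intensity, so a tile is flat with some probability $\varpi>0$.

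We build a trial state for the chemical potentials $(\mu,\mu-\delta/2)$. In the central cube of side $R$ of each flat tile, place the clean ground state appearing in (\ref{plateau}). Its contribution to the energy is at most $-R^3[p_f(\delta)+\kappa]$.

Elsewhere we use only $\up$ atoms. Let $h=-\nabla^2+V$ in $Q$, and let $\gamma$ be the projection onto $h<\mu$. Since $\gamma\le e^{1-h/\mu}$ and $V\ge0$, the heat-kernel bound shows that the density of $\gamma$ is at most $C\mu^{3/2}$. Choose $\zeta_0^2+\sum_T\zeta_T^2=1$, with gradients bounded by $C/a$. Here $\zeta_T$ is supported in the flat tile $T$ and equals one on the concentric cube of side $R+2a$.

The operator $\zeta_0\gamma\zeta_0$ lies between 0 and 1, so it is the one-body density matrix of a state of $\up$ atoms. These atoms stay at least $a$ away from the central cubes. By (\ref{IMS}),
\begin{multline*}
\Tr\,(h-\mu)\zeta_0\gamma\zeta_0\le\Tr\,(h-\mu)\gamma\\
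+\sum_T\big[-\Tr\,(h-\mu)\zeta_T\gamma\zeta_T+O(R^2)\big].
\end{multline*}
The error term is independent of the realization of the disorder. On a flat tile $V-\mu\ge-\delta$, so the Berezin--Li--Yau inequality bounds each bracket by $R^3p_f(\delta)+O(R^2)$.

Each flat tile thus lowers the energy, relative to the polarized Fermi sea, by at least $\kappa R^3-O(R^2)$. For a fixed large $R$,
\[
p(\mu,\mu-\delta/2)\ge p_0(\mu)+\varpi\,\frac{\kappa R^3-O(R^2)}{(R+4a)^3}>p_0(\mu).
\]
This proves the bound on $A$, and it shows that $\bar p(\mu)>p_0(\mu)$. If $\mu$ is a chemical potential at density $n$, then
\[
e(n,0)\ge\mu n-p_0(\mu)>\mu n-\bar p(\mu)=e(n/2,n/2).
\]
Hence $P_*<1$.
\end{proof}

The bound on $\mu-A$ does not depend on the amplitude or the grain size of the speckle. These enter only through the probability $\varpi$, which can be extremely small. A simulation of a few tens of atoms would not be expected to sample such regions. The value $k_Fa\simeq0.65$ may therefore still mark a crossover to nearly complete polarization, but it cannot mark a transition to $P_*=1$.\\

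In conclusion, we have proved that the hard-sphere Fermi gas in a speckle pattern of any nonzero amplitude, at any density, satisfies
\[
1-C(k_Fa)^{-4/5}\le P_*<1 .
\]
Its ground state at strong repulsion is a partial ferromagnet, with no assumption on the extended or localized nature of the orbitals. In the limit of large grains, we have also proved the order by disorder observed in Ref.~\cite{PF}, with a critical $k_Fa$ that vanishes at least as fast as $\Vd^{-1/3}$.

These results have two limitations. The constant in Theorem~\ref{t1} is large, so that theorem establishes order only where the hard-sphere model is no longer universal, and it does not locate the transition at the parameters of Ref.~\cite{PF}. In Theorem~\ref{t2} the limit $\sigma\to\infty$ is taken after the thermodynamic limit. At finite $\sigma$ and small $k_Fa$, it shows that the cost of polarization is small, but not that it is zero. Proving true long-range order in that regime would presumably require control of the percolation of the dark regions of the speckle, and it remains open.

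\begin{thebibliography}{99}
\bibitem{anderson} P. W. Anderson, Phys. Rev. \textbf{109}, 1492 (1958).
\bibitem{fleishman} L. Fleishman and P. W. Anderson, Phys. Rev. B \textbf{21}, 2366 (1980).
\bibitem{sanchez} L. Sanchez-Palencia and M. Lewenstein, Nat. Phys. \textbf{6}, 87 (2010).
\bibitem{delande} D. Delande and G. Orso, Phys. Rev. Lett. \textbf{113}, 060601 (2014).
\bibitem{PF} S. Pilati and E. Fratini, Phys. Rev. A \textbf{93}, 051604(R) (2016); arXiv:1604.01052.
\bibitem{stoner} E. C. Stoner, Proc. R. Soc. London A \textbf{165}, 372 (1938).
\bibitem{pilati2010} S. Pilati, G. Bertaina, S. Giorgini, and M. Troyer, Phys. Rev. Lett. \textbf{105}, 030405 (2010).
\bibitem{andreev} A. V. Andreev and A. Kamenev, Phys. Rev. Lett. \textbf{81}, 3199 (1998).
\bibitem{msb} M. Milovanovi\'c, S. Sachdev, and R. N. Bhatt, Phys. Rev. Lett. \textbf{63}, 82 (1989).
\bibitem{lau} Y. F. Lau and T. K. Ng, Phys. Rev. B \textbf{110}, 075153 (2024).
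\bibitem{deng} W. Deng and T. K. Ng, arXiv:2508.20724.
\bibitem{WR} B. Widom and J. S. Rowlinson, J. Chem. Phys. \textbf{52}, 1670 (1970).
\bibitem{ruelle71} D. Ruelle, Phys. Rev. Lett. \textbf{27}, 1040 (1971).
\bibitem{FLU} J. K. Freericks, E. H. Lieb, and D. Ueltschi, Commun. Math. Phys. \textbf{227}, 243 (2002).
\bibitem{yin} C. Yin and A. Lucas, arXiv:2603.13212.
\bibitem{bogachev} V. I. Bogachev, \emph{Gaussian Measures} (AMS, Providence, 1998).
\bibitem{cycon} H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, \emph{Schr\"odinger Operators} (Springer, Berlin, 1987).
\bibitem{liyau} F. A. Berezin, Math. USSR Izv. \textbf{6}, 1117 (1972); P. Li and S.-T. Yau, Commun. Math. Phys. \textbf{88}, 309 (1983).
\bibitem{ruelle69} D. Ruelle, \emph{Statistical Mechanics: Rigorous Results} (Benjamin, New York, 1969).
\bibitem{veniaminov} N. A. Veniaminov, Ann. Henri Poincar\'e \textbf{14}, 63 (2013); arXiv:1112.2575.
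\bibitem{LSS} E. H. Lieb, R. Seiringer, and J. P. Solovej, Phys. Rev. A \textbf{71}, 053605 (2005), Theorem 1.
\bibitem{RS} P.-F. Rodriguez and A.-S. Sznitman, Commun. Math. Phys. \textbf{320}, 571 (2013).
\bibitem{leblanc} L. J. LeBlanc, J. H. Thywissen, A. A. Burkov, and A. Paramekanti, Phys. Rev. A \textbf{80}, 013607 (2009).
\bibitem{lifshitz} I. M. Lifshitz, Adv. Phys. \textbf{13}, 483 (1964).
\bibitem{griffiths} R. B. Griffiths, Phys. Rev. Lett. \textbf{23}, 17 (1969).
\end{thebibliography}

\end{document}
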